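\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\kT}{k_\text{B}T}
\newcommand{\omb}{\omega_\text{b}}
\newcommand{\Ib}{\bar I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quantum rates for solvated reactions beyond the parabolic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading anharmonic correction to the Grote--Hynes rate is known for
classical motion. We derive its quantum counterpart in closed form, for an
arbitrary friction kernel, any number of degrees of freedom, and every
temperature above the tunneling crossover. The correction consists of an
equilibrium free energy and a thermal shift of the reactive frequency, both
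expressed through the Laplace transform of the kernel. For exponential memory
and $\hbar\to0$ it reduces to the transmission factor obtained from stochastic
invariant manifolds. The frequency shift is absent from the imaginary free
energy formula. At strong Ohmic friction it reverses the sign of the leading
quantum effect of barrier anharmonicity.
\end{abstract}

\maketitle

%--------------------------------
\paragraph{Introduction}
%--------------------------------
The rate of a reaction in solution is controlled by the shape of the barrier,
by the memory of the solvent and, if a light particle is transferred, by
tunneling. For a parabolic barrier the problem is solved. Grote--Hynes theory
(GHT)~\cite{GH} gives the classical rate, and the formula of
Wolynes~\cite{Wolynes,Pollak86} gives the quantum rate above the crossover
temperature. Real barriers are not parabolic, and the resulting error is of
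relative order $\kT/\Delta U$, where $\Delta U$ is the barrier height.

For classical motion this error can be corrected. Pollak and
Talkner~\cite{PT} found the leading term for general memory friction. Revuelta
\textit{et al.}~\cite{Revuelta} derived an explicit transmission factor for
exponential memory from the stable manifold of the transition state (TS)
trajectory, and their method was later extended to multidimensional
barriers~\cite{Bartsch19}. Ekstedt~\cite{Ekstedt} has treated all orders for
Markovian friction. In dissipative quantum rate theory, by contrast,
anharmonicity has been included through the terms that dominate near the
crossover~\cite{GOW}, or through approximations such as centroid transition
state theory (TST)~\cite{VCM} and the imaginary free energy
formula~\cite{Affleck}.

In this Letter we obtain the complete leading anharmonic correction to the
quantum rate, Eq.~\eqref{eq.main}. It contains the result of
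Ref.~\cite{Revuelta} as the special case of one degree of freedom (dof),
exponential memory and $\hbar=0$, and it removes all three restrictions. It is
exact in the friction and in $\hbar\omb/\kT$, where $\omb$ is the barrier
frequency. To our knowledge, no such formula has been given before.

Our starting point is the normal form theory of quantum
rates~\cite{MHH,HM,WSW}, which was developed for isolated molecules. There the
anharmonic constants are sums over vibrational modes, with denominators that
vanish at resonances, and a heat bath is resonant everywhere. We therefore
normalize only the reactive mode, as has been done in classical reaction
dynamics~\cite{Li}, and show that the remaining sums can be carried out
exactly. Other related results are the $\hbar^2$ correction for an undamped
barrier~\cite{Wigner,PC}, a leading-order rate that is uniform across the
crossover~\cite{Lawrence}, and the first correction to instanton theory below
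it~\cite{Dusek}.

%--------------------------------
\paragraph{Method}
%--------------------------------
Let $x$ be a vector of mass-weighted coordinates. The generalized Langevin
equation with potential $U(x)$ and friction kernel $\gamma(t)$ is generated,
classically and quantum mechanically, by the Hamiltonian~\cite{Zwanzig,CL}
\begin{equation}
 H=\tfrac12p^2+U(x)+\tfrac12\sum_j\left[p_j^2+\omega_j^2(q_j-d_j\cdot x)^2\right],
 \qquad
 \hat\gamma(z)=\sum_j\frac{z\,\omega_j^2\,d_jd_j^{\rm T}}{z^2+\omega_j^2}.
 \label{eq.H}
\end{equation}
A hat denotes a Laplace transform. As in Ref.~\cite{Pollak86}, we compute the
rate for a finite bath and then pass to the continuum. Near a nondegenerate
saddle point with one unstable direction,
\begin{equation}
 U=U_\text{b}+\tfrac12\,x\cdot U''x+\varepsilon V+\varepsilon^2V_2+\dots,\qquad
 V=\tfrac13P_{ijk}x_ix_jx_k,\qquad V_2=\tfrac14Q_{ijkl}x_ix_jx_kx_l ,
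\end{equation}
with symmetric tensors $P$ and $Q$ and summation over repeated indices. Terms
of degree $n$ carry the bookkeeping factor $\varepsilon^{n-2}$. For one dof,
$U''=-\omb^2$, $P=c_3$ and $Q=c_4$, in the notation of Ref.~\cite{Revuelta}.

The quadratic part of $H$ has one unstable normal mode $\rho$, with growth rate
$\lambda$, and stable modes $Y_j$ with frequencies $\Omega_j$. Write
$x=a_0\rho+y$ with $y=\sum_ja_jY_j$, and put $e=a_0/\sqrt{2\lambda}$.
Eliminating the bath from the linear equations of motion gives
\begin{equation}
 G(z)\equiv\left[z^2+z\hat\gamma(z)+U''\right]^{-1}
 =\frac{2\lambda\,ee^{\rm T}}{z^2-\lambda^2}+g(z),\qquad
 g(z)=\sum_j\frac{a_ja_j^{\rm T}}{z^2+\Omega_j^2}.
 \label{eq.G}
\end{equation}
Thus $\lambda$ is the Grote--Hynes frequency, and $ee^{\rm T}$ is the residue of
$G$ at $z=\lambda$. With $\beta=1/\kT$, the thermal correlation matrix of the
stable modes is $\avg{y(t)y^{\rm T}}=S(t)-i\hbar R(t)/2$, where
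\begin{equation}
 S(t)=\sum_j a_ja_j^{\rm T}\frac{\hbar}{2\Omega_j}
 \coth\frac{\beta\hbar\Omega_j}{2}\cos\Omega_jt,\qquad
 R(t)=\sum_j a_ja_j^{\rm T}\frac{\sin\Omega_jt}{\Omega_j},\qquad \hat R=g .
 \label{eq.SR}
\end{equation}
We write $\sigma=S(0)$ and $C(\theta)=\avg{y(-i\theta)y^{\rm T}}$. In terms of
the Matsubara frequencies $\nu_n=2\pi n/\beta\hbar$,
$C(\theta)=\kT\sum_ng(|\nu_n|)e^{i\nu_n\theta}$ for $0\le\theta\le\beta\hbar$.

For the reactive mode we use $u=(p_\rho+\lambda\rho)/\sqrt{2\lambda}$,
$s=(p_\rho-\lambda\rho)/\sqrt{2\lambda}$ and the action $I=(us+su)/2$. Then
\begin{equation}
 x=e\,(u-s)+y,\qquad H_0=\lambda I+H_\text{s},\qquad [u,s]=i\hbar,\qquad
 f(I)\,u=u\,f(I-i\hbar),
 \label{eq.alg}
\end{equation}
where $H_0$ is the quadratic Hamiltonian, $H_\text{s}$ describes the stable
modes, and energies are measured from $U_\text{b}$.

We take one result from normal form theory~\cite{MHH,WSW}. If the $\Omega_j$
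are rationally independent, then to any order in $\varepsilon$ a unitary
transformation turns $H$ into a function $K_{\bf n}(I)$ of $I$ and of the
quantum numbers ${\bf n}$ of the stable modes. The cumulative reaction
probability of this normal form is
\begin{equation}
 N(E)=\sum_{\bf n}\mathcal T(I_{\bf n}),\qquad K_{\bf n}(I_{\bf n})=E,\qquad
 \mathcal T(I)=\frac1{1+e^{-2\pi I/\hbar}} .
\end{equation}
The rate constant $k$ satisfies
$kZ_\text{R}=(2\pi\hbar)^{-1}\int N(E)e^{-\beta E}dE$, where $Z_\text{R}$ is the
reactant partition function. Taking $I$ as the integration variable, as in
Ref.~\cite{HM}, we have
\begin{equation}
 kZ_\text{R}=-\frac{\kT}{2\pi\hbar}\int dI\;\mathcal T(I)\,\frac{dZ}{dI},\qquad
 Z(I)=\sum_{\bf n}e^{-\beta K_{\bf n}(I)} .
 \label{eq.rate}
\end{equation}
This is the reactive flux through the barrier region. Like GHT, it gives the
rate when the reactants remain in equilibrium and trajectories do not return
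from the wells. We expand it in $\varepsilon$. Every term converges for
$T>T_\text{c}=\hbar\lambda/2\pi k_\text{B}$, which we assume from now on.

Because $Z(I)$ is a trace, the stable modes need not be diagonalized. Assign the
weight $k=a-b$ to any term with $a$ factors $u$ and $b$ factors $s$, and write
$V=\sum_kV^{(k)}$. Under $H_0$, a term of weight $k$ evolves as $e^{k\lambda t}$
times a quasiperiodic operator. Terms of weight zero depend on $u$ and $s$ only
through $I$. Define $X=\sum_{k\ne0}X^{(k)}$ by
\begin{equation}
 X^{(k)}=\int_{-\infty}^0V^{(k)}(t)\,dt,\qquad
 X^{(-k)}=-\int_0^\infty V^{(-k)}(t)\,dt\qquad(k>0).
 \label{eq.X}
\end{equation}
The same choice between past and future defines the classical TS
trajectory~\cite{BHU}. The integrals converge exponentially whatever the
$\Omega_j$ are, so that no small denominators appear.

Since $(i/\hbar)[H_0,X]=V-V^{(0)}$, the transformation
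$e^{i\varepsilon X/\hbar}He^{-i\varepsilon X/\hbar}$ leaves only $V^{(0)}$ in
first order. A second transformation of the same type removes the terms of
nonzero weight in second order. What remains is
\begin{equation}
 \mathcal K(I)=\lambda I+H_\text{s}+\varepsilon V^{(0)}
 +\varepsilon^2\Big\{V_2^{(0)}+\frac i{2\hbar}\sum_{k\ne0}[X^{(k)},V^{(-k)}]\Big\}+\dots
\end{equation}
For each real $I$ this is an operator on the stable modes. Completing the
normal form would diagonalize it without changing the trace, so
$Z(I)=\Tr e^{-\beta\mathcal K(I)}$. Terms of odd order in $\varepsilon$ are odd
in the stable modes and have zero thermal average. With
$Z_\text{s}=\Tr e^{-\beta H_\text{s}}$, thermodynamic perturbation theory gives
\begin{gather}
 Z(I)=Z_\text{s}\,e^{-\beta\lambda I}\left[1-\beta\varepsilon^2\Phi(I)+O(\varepsilon^4)\right],
 \label{eq.Z}\\
 \Phi=\avg{V_2^{(0)}}+\sum_{k=1}^3A_k
 -\frac1{2\hbar}\int_0^{\beta\hbar}\!\avg{V^{(0)}(-i\theta)V^{(0)}}d\theta,\qquad
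 A_k=-\frac i\hbar\int_0^\infty\!\avg{[V^{(-k)}(t),V^{(k)}]}dt .
 \label{eq.Phidef}
\end{gather}
The averages refer to the stable modes only. We have used their stationarity to
combine the terms $k$ and $-k$.

%--------------------------------
\paragraph{Reaction rates}
%--------------------------------
To evaluate $\Phi$ we introduce the contractions
\begin{equation}
 M_{ij}=P_{ijk}e_k,\qquad v=Me,\qquad v_0=e\cdot v,\qquad
 w_i=P_{ijk}\sigma_{jk},\qquad w_0=e\cdot w,
\end{equation}
as well as $Q^e_{ij}=Q_{ijkl}e_ke_l$ and $Q_0=e\cdot Q^ee$. For a symmetric
matrix $B$, let $Q[B]=Q_{ijkl}B_{ij}B_{kl}$ and
$P[B]=P_{ijk}P_{lmn}B_{il}B_{jm}B_{kn}$. Colons denote Wick ordering in the
thermal state of the stable modes. Equation~\eqref{eq.alg} yields
\begin{align}
 V^{(0)}&=(w-2Iv)\cdot y+\tfrac13{:}P_{ijk}y_iy_jy_k{:}\,,&
 V^{(1)}&=uL,& V^{(-1)}&=-Ls,\nonumber\\
 V^{(2)}&=u^2\,v\cdot y,\qquad V^{(-2)}=s^2\,v\cdot y,&
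 V^{(3)}&=\tfrac13v_0u^3,& V^{(-3)}&=-\tfrac13v_0s^3,
\end{align}
where $L=w_0-v_0(I-i\hbar/2)+{:}y\cdot My{:}$\,.

Wick polynomials of different degree are uncorrelated, and three further rules
suffice. First, $s^ku^k=\prod_{l=1}^k[I-i\hbar(l-\frac12)]$, and $u^ks^k$ is the
same product with $i\to-i$. Second, for reactive-mode operators $a,a'$ and
Hermitian stable-mode operators $b,b'$,
\[
 \avg{[ab,a'b']}=[a,a']\re\avg{bb'}+i\{a,a'\}\im\avg{bb'} .
\]
Third, the autocorrelation function of ${:}y\cdot My{:}$ is
$2\tr\{[M(S-i\hbar R/2)]^2\}$. The $y$-independent part of $L$ contributes
$f(I+i\hbar/2)-f(I-i\hbar/2)$ to $[V^{(-1)},V^{(1)}]$, with
$f(I)=I(w_0-v_0I)^2$. We find
\begin{align}
 A_1&=\frac1\lambda\Big(w_0^2-4w_0v_0I+3v_0^2I^2-\frac{\hbar^2v_0^2}{4}\Big)+E(I),\nonumber\\
 E(I)&=\int_0^\infty e^{-\lambda t}
 \tr\Big[2MSMS-\frac{\hbar^2}2MRMR+4I\,MSMR\Big]dt,\nonumber\\
 A_2&=-4I\,v\cdot\hat S(2\lambda)v-\Big(I^2-\frac{3\hbar^2}4\Big)v\cdot g(2\lambda)v,
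 \qquad
 A_3=\frac{v_0^2}\lambda\Big(\frac{I^2}3-\frac{5\hbar^2}{36}\Big).
 \label{eq.A}
\end{align}
The weight-zero parts of $(u-s)^2$ and $(u-s)^4$ are $-2I$ and
$6(I^2-\hbar^2/4)$, and $\int_0^{\beta\hbar}C\,d\theta=\hbar g(0)$. Hence
\begin{align}
 \Phi(I)={}&\tfrac34Q[\sigma]-3I\tr(Q^e\sigma)
 +\tfrac32Q_0\Big(I^2-\frac{\hbar^2}4\Big)+A_1+A_2+A_3\nonumber\\
 &-\tfrac12(w-2Iv)\cdot g(0)(w-2Iv)
 -\frac1{3\hbar}\int_0^{\beta\hbar}P[C(\theta)]\,d\theta
 \;\equiv\;\Phi_0+\Phi_1I+\Phi_2I^2 .
 \label{eq.Phi}
\end{align}

The coefficients $\Phi_1$ and $\Phi_2$ simplify when $g$ is replaced by $G$. By
Eq.~\eqref{eq.G}, $g(0)=G(0)+2ee^{\rm T}/\lambda$ and
$g(2\lambda)=G(2\lambda)-2ee^{\rm T}/3\lambda$. The terms in $v_0^2/\lambda$ and
$v_0w_0/\lambda$ then cancel, leaving
\begin{align}
 \Phi_2&=\tfrac32Q_0-v\cdot\left[2G(0)+G(2\lambda)\right]v,\label{eq.Phi2}\\
 \Phi_1&=-3\tr(Q^e\sigma)+2v\cdot G(0)w+4J,\qquad
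 J=\int_0^\infty e^{-\lambda t}
 \tr\left[MSM\left(R-ee^{\rm T}e^{-\lambda t}\right)\right]dt .
 \label{eq.Phi1}
\end{align}
Equations~\eqref{eq.G} and~\eqref{eq.SR} also show that
$S(t)=\int_0^\infty\varsigma(\omega)\cos\omega t\,d\omega$, with
$\varsigma(\omega)=(\hbar/\pi)\coth(\beta\hbar\omega/2)\im G(0^+-i\omega)$. The
Laplace transform of $R-ee^{\rm T}e^{-\lambda t}$ is
$G(z)-ee^{\rm T}/(z-\lambda)$, and its pole term is purely imaginary on the line
$z=\lambda+i\omega$. Therefore
\begin{equation}
 \sigma=\int_0^\infty\varsigma(\omega)\,d\omega,\qquad
 J=\int_0^\infty\tr\left[M\varsigma(\omega)M\re G(\lambda+i\omega)\right]d\omega .
 \label{eq.J}
\end{equation}

We now integrate over $I$. The weight $\mathcal T(I)e^{-\beta\lambda I}$ has
total mass $\hbar/[2\sin(\beta\hbar\lambda/2)]$. Denoting its normalized average
by a bar, and differentiating with respect to $\beta\lambda$, we obtain
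\begin{equation}
 \Ib=\frac\hbar2\cot\frac{\beta\hbar\lambda}2,\qquad
 \overline{I^2}=2\Ib^2+\frac{\hbar^2}4 .
 \label{eq.mom}
\end{equation}
Equations~\eqref{eq.rate} and~\eqref{eq.Z} become
\begin{equation}
 kZ_\text{R}=\frac{\lambda Z_\text{s}}{4\pi\sin(\beta\hbar\lambda/2)}
 \Big[1+\varepsilon^2\Big(\frac{\Phi_1+2\Ib\Phi_2}\lambda-\beta\bar\Phi\Big)
 +O(\varepsilon^4)\Big].
 \label{eq.flux}
\end{equation}

The average $\bar\Phi$ has a simple form. Let
$\Delta(\theta)=\kT\sum_nG(|\nu_n|)e^{i\nu_n\theta}$ and
$W_i=P_{ijk}\Delta_{jk}(0)$, and define the two-loop free energy
\begin{equation}
 F=\tfrac34Q[\Delta(0)]-\tfrac12W\cdot G(0)W
 -\frac1{3\hbar}\int_0^{\beta\hbar}P[\Delta(\theta)]\,d\theta .
 \label{eq.F}
\end{equation}
We claim that $\bar\Phi=F$. Summing the pole term of Eq.~\eqref{eq.G} gives
$\Delta=C+D\,ee^{\rm T}$, where
\[
 D(\theta)=-\zeta e^{i\lambda\theta}-\zeta^*e^{-i\lambda\theta},\qquad
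 \zeta=\Ib-i\hbar/2,\qquad \zeta e^{i\beta\hbar\lambda}=\zeta^* .
\]
In particular $D(0)=-2\Ib$ and $W=w-2\Ib v$. Moreover,
$P[\Delta]=P[C]+3D\tr(MCMC)+3D^2\,v\cdot Cv+D^3v_0^2$. Any product $\varphi(t)$
of stable-mode correlation functions is analytic and bounded for
$-\beta\hbar\le\im t\le0$, and $\varphi(t-i\beta\hbar)=\varphi(t)^*$ for real
$t$. Deforming the contour onto the edges of this strip gives, for $k>0$,
\[
 \int_0^{\beta\hbar}\left(\zeta^ke^{ik\lambda\theta}+\text{c.c.}\right)
 \varphi(-i\theta)\,d\theta
 =-4\im\Big[\zeta^k\int_0^\infty e^{-k\lambda t}\varphi(t)\,dt\Big].
\]
It follows that
\begin{align*}
 -\frac1\hbar\int_0^{\beta\hbar} D\tr(MCMC)\,d\theta&=E(\Ib),\\
 -\frac1\hbar\int_0^{\beta\hbar} D^2\,v\cdot Cv\,d\theta
 &=-v\cdot\Big[2|\zeta|^2g(0)+4\Ib\hat S(2\lambda)
 +\Big(2\Ib^2-\frac{\hbar^2}2\Big)g(2\lambda)\Big]v,\\
 -\frac{v_0^2}{3\hbar}\int_0^{\beta\hbar} D^3\,d\theta
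 &=\frac{v_0^2}\lambda\Big(\frac{8\Ib^2}3+\frac{4\hbar^2}9\Big),\\
 -\tfrac12W\cdot G(0)W&=-\tfrac12W\cdot g(0)W+\frac{(w_0-2\Ib v_0)^2}\lambda,\\
 \tfrac34Q[\Delta(0)]&=\tfrac34Q[\sigma]-3\Ib\tr(Q^e\sigma)+3\Ib^2Q_0 .
\end{align*}
The variance of $I$ is $|\zeta|^2$. Together with the $P[C]$ term, these five
lines therefore add up to the average of Eq.~\eqref{eq.Phi}, which proves the
claim.

In the reactant well there is no unstable mode. Equation~\eqref{eq.Phi} with
$e=0$ shows that $Z_\text{R}$ is its harmonic value times
$1-\beta\varepsilon^2F_\text{w}$, where $F_\text{w}$ is Eq.~\eqref{eq.F}
evaluated with the derivatives of $U$ at the minimum. We write $F_\text{b}$ for
the value at the barrier. The harmonic factors combine into the Wolynes
rate~\cite{Wolynes,Pollak86}
\begin{equation}
 k_\text{W}=\frac\lambda{2\pi}
 \left|\frac{\det U''_\text{w}}{\det U''_\text{b}}\right|^{1/2}
 \prod_{n\ge1}\frac{\det G_\text{b}(\nu_n)}{\det G_\text{w}(\nu_n)}\;e^{-\beta\Delta U},
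\end{equation}
and we arrive at our main result,
\begin{equation}
 \boxed{\;k=k_\text{W}\Big\{1+\varepsilon^2\Big[\frac{\delta\lambda}\lambda
 -\beta(F_\text{b}-F_\text{w})\Big]+O(\varepsilon^4)\Big\},\qquad
 \delta\lambda=\Phi_1+\hbar\,\Phi_2\cot\frac{\beta\hbar\lambda}2 .\;}
 \label{eq.main}
\end{equation}
Its ingredients are given by Eqs.~\eqref{eq.Phi2}--\eqref{eq.J}
and~\eqref{eq.F}. They involve the bath only through $\hat\gamma$. The shift
$\delta\lambda$ is the thermal average of the anharmonic part of the instability
rate $\partial\mathcal K/\partial I$.

It remains to take the continuum limit. We admit every kernel of the form
$\hat\gamma(z)=\int_{(0,\infty)}z\,(z^2+\omega^2)^{-1}d\chi(\omega)$, where
$\chi$ is a positive semidefinite matrix measure for which the integral
converges. This includes Ohmic, exponential, oscillatory and power-law friction.
Approximate $\hat\gamma$ by finite sums, locally uniformly for $\re z>0$.
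Rational independence can be arranged by arbitrarily small changes of the
quadratic Hamiltonian. For $z>0$ the eigenvalues of $G^{-1}(z)$ increase
strictly, and only one of them changes sign. The pole $\lambda$ is thus simple,
and $\lambda$, $ee^{\rm T}$ and $g(z)$ converge, the last also at $z=0$.

Now consider the measures
$\sum_ja_ja_j^{\rm T}\Omega_j^{-2}\delta(\omega-\Omega_j)$. Their total mass is
$g(0)$, their second moments are bounded by the identity, and they are
determined by $g$. Hence they converge weakly, and so do the integrals against
them of continuous functions that grow at most linearly. By Eq.~\eqref{eq.SR},
$S(t)$ and $R(t)$ are such integrals, with $\|S(t)\|\le\tr\sigma$ and
$\|R(t)\|\le t$. Dominated convergence then applies to $\Phi_1$. It also applies
to $F$ and $k_\text{W}$, because $G(\nu_n)=O(n^{-2})$ uniformly in the bath.
The coefficients in Eq.~\eqref{eq.main} therefore hold for every admissible
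kernel, independently of how the bath is discretized.

%--------------------------------
\paragraph{Model}
%--------------------------------
For one dof the residue is
$r=e^2=[2\lambda+\hat\gamma(\lambda)+\lambda\hat\gamma'(\lambda)]^{-1}$. With
$G_n=G(|\nu_n|)$, the barrier terms of Eq.~\eqref{eq.main} read
\begin{align}
 \delta\lambda&=r\Big[-\Big(3c_4+\frac{2c_3^2}{\omb^2}\Big)\sigma+4c_3^2\,j+r\Ib B\Big],
 \qquad B=3c_4+\frac{4c_3^2}{\omb^2}-2c_3^2\,G(2\lambda),\label{eq.dl1}\\
 F_\text{b}&=\Big(\frac{3c_4}4+\frac{c_3^2}{2\omb^2}\Big)\Big(\kT\sum_nG_n\Big)^2
 -\frac{c_3^2}3(\kT)^2\sum_{n,l}G_nG_lG_{n+l},\label{eq.F1}
\end{align}
where $j=\int_0^\infty\varsigma(\omega)\re G(\lambda+i\omega)\,d\omega$ and
$\sigma=\kT\sum_nG_n+2r\Ib$. A mass $m$ is restored by dividing $\kT$ and
$\hbar$ by $m$.

We now take the kernel $\gamma(t)=(\gamma_0/\tau)e^{-t/\tau}$ of
Ref.~\cite{Revuelta}. The poles $\lambda_0=\lambda,\lambda_1,\lambda_2$ of $G$
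solve $(z^2-\omb^2)(1+z\tau)+\gamma_0z=0$. Their residues are
$r_i=(\lambda_i+1/\tau)/\prod_{l\ne i}(\lambda_i-\lambda_l)$, and they sum to
zero. With $m_0=\lambda$ and $m_{1,2}=-\lambda_{1,2}$ we have
$g(z)=\sum_ir_i/(z+m_i)$. Expanding the hyperbolic cotangent in
Eq.~\eqref{eq.SR} gives
$\hat S(z)=\kT\sum_nz\,[g(|\nu_n|)-g(z)]/(z^2-\nu_n^2)$. The sum can be
expressed through the digamma function $\psi$. Writing
$\Psi(z)=(\hbar/\pi)\,\psi(1+z/\nu_1)$, we find
\begin{equation}
 \sigma=\sum_{i=0}^2r_i\Big[\frac{\kT}{m_i}-\Psi(m_i)\Big],\qquad
 \hat S(z)=\sum_{i=0}^2\frac{r_i}{z+m_i}
 \Big[\frac{\kT}{m_i}+z\,\frac{\Psi(z)-\Psi(m_i)}{z-m_i}\Big],\qquad
 j=\sum_{i=1}^2r_i\,\hat S(\lambda+m_i).
 \label{eq.digamma}
\end{equation}
Coinciding arguments are understood as limits.
Equations~\eqref{eq.dl1}--\eqref{eq.digamma} give the quantum version of the
transmission factor of Ref.~\cite{Revuelta} without any remaining quadrature.

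%--------------------------------
\paragraph{Results}
%--------------------------------
Let $\mathcal C=\delta\lambda/\lambda-\beta F_\text{b}$ be the relative
correction to the flux, for one dof. We first compare it with three known limits
and then use it to assess two common approximations.

For $\hbar\to0$, Eqs.~\eqref{eq.mom} and~\eqref{eq.flux} give
$\mathcal C=-\beta\Phi_0$. The factor from the well is shared by the classical
TST rate, so $\mathcal C$ is the relative correction $\kappa_2/\kappa_0$ to the
transmission factor $\kappa_0=\lambda/\omb$ of GHT. From Eq.~\eqref{eq.Phi},
\begin{equation}
 \frac{\kappa_2}{\kappa_0}=-\beta\Big[\Big(\frac{3c_4}4+\frac{c_3^2}{2\omb^2}
 -\frac{\beta c_3^2\sigma}3\Big)\sigma^2
 +2rc_3^2\int_0^\infty e^{-\lambda t}S(t)^2dt\Big],\qquad \sigma=\kT g(0).
 \label{eq.cl}
\end{equation}
This is the quantity computed in Refs.~\cite{PT,Revuelta}. For exponential
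memory put $\mu=\kappa_0^2$, $\xi=1+1/\lambda\tau$ and $q=\mu(1+\xi)+\xi-1$.
Then $r/\lambda=\xi/q\omb^2$, $g(0)=(1-\mu)(1+\xi)/q\omb^2$, and
\[
 \frac{\lambda\hat S(\lambda z)}\sigma
 =\frac{\mu z^2+\mu(1+\xi)z+\xi q/(1+\xi)}{(z+1)(\mu z^2+\mu\xi z+\xi-1)} .
\]
The integral in Eq.~\eqref{eq.cl} is elementary, and we obtain
\begin{gather}
 \frac{\kappa_2}{\kappa_0}=-\kT\,g(0)^2\left\{\frac{3c_4}4
 +\frac{c_3^2\,\mathcal N}
 {6\omb^2(1+\xi)^3\,[\mu(2\xi+1)+4(\xi-1)]\,[2\mu(\xi+2)+\xi-1]}\right\},
 \label{eq.clexp}\\
 \begin{split}
 \mathcal N={}&10(\xi+1)^3(2\xi+1)(\xi+2)\mu^2
 +(\xi+1)^2(82\xi^3+165\xi^2-18\xi-85)\mu\\
 &+4(\xi-1)(5\xi^4+2\xi^3-12\xi^2-8\xi-5).
 \end{split}\nonumber
\end{gather}
The parameter $\eta$ of Ref.~\cite{Revuelta} equals $\mu\xi$, and the polynomial
in the numerator of its cubic term equals $\mu^5\mathcal N$. The cubic terms
thus agree identically, although the two derivations are independent. The
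quartic terms agree once the factor $\kappa_0^2+\eta$ that multiplies $c_4$ in
the arXiv version of Ref.~\cite{Revuelta} is squared. The missing square appears
to be a misprint, since without it that term would vanish in the Markovian
limit, contrary to Ref.~\cite{Bartsch12}.

Without friction, $S=R=0$ and $r=1/2\omb$, so that $\Phi_1=0$ and
\begin{equation}
 \Phi_2=\frac{3c_4}{8\omb^2}+\frac{5c_3^2}{12\omb^4},\qquad
 \Phi_0=-\hbar^2\Big(\frac{3c_4}{32\omb^2}+\frac{7c_3^2}{144\omb^4}\Big).
\end{equation}
These are the constants of second-order vibrational perturbation
theory~\cite{MHH}. At high temperature they give
$\mathcal C=\beta\hbar^2(c_4/16\omb^2+c_3^2/72\omb^4)$, which is the anharmonic
part of the $\hbar^2$ tunneling correction~\cite{Wigner,PC}.

As $T$ approaches $T_\text{c}$, $\Ib\to-\infty$ and
$\mathcal C\simeq-\beta r^2B\,\Ib^2$. The constant $B$ of Eq.~\eqref{eq.dl1} is
the one that governs the crossover region in the theory of Ref.~\cite{GOW},
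where it is obtained from an imaginary-time path integral. The divergence comes
only from the average over $I$, since $\Phi$ is finite at all temperatures. If
$B>0$, it can be avoided by keeping $\Phi$ in the exponent,
\begin{equation}
 kZ_\text{R}\simeq\frac{\kT Z_\text{s}}{2\pi\hbar}\int dI\;\mathcal T'(I)\,
 e^{-\beta\lambda I-\beta\varepsilon^2\Phi(I)} .
\end{equation}
This expression agrees with Eq.~\eqref{eq.flux} through order $\varepsilon^2$
for $T>T_\text{c}$ and remains finite at $T_\text{c}$.

Next, consider a symmetric barrier, $c_3=0$, with an arbitrary kernel. Let
$\Lambda=2\kT\sum_{n\ge1}G_n$. Equations~\eqref{eq.dl1} and~\eqref{eq.F1}
combine to give
\begin{equation}
 \mathcal C=-\frac{3\beta c_4}4\left[\kT g(0)+\Lambda\right]^2
 +\frac{3c_4r^2\kT}{\lambda^2}
 \Big(1-\frac{\beta\hbar\lambda}2\cot\frac{\beta\hbar\lambda}2\Big).
 \label{eq.sym}
\end{equation}
The quantity $\kT g(0)+\Lambda$ is the variance of $x$ when the centroid of the
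unstable mode is fixed at zero. The first term is therefore the prediction of
centroid TST~\cite{VCM} with the dividing surface $\rho=0$, which is optimal for
the parabolic barrier. The second term is what that theory misses. It has the
sign of $c_4$ for every kernel and every $T>T_\text{c}$, and it equals
$\beta\hbar^2c_4r^2/4$ at high temperature.

Finally, Affleck's relation~\cite{Affleck,GOW} makes the rate equal to
$\beta\lambda/\pi$ times the modulus of the imaginary part of the free energy.
When the free energy is evaluated to two loops, it gives Eq.~\eqref{eq.main}
without $\delta\lambda$. The omission matters even for strong Ohmic friction,
$\hat\gamma=\gamma_0\to\infty$, where $\delta\lambda/\lambda$ vanishes
classically. At fixed temperature,
$\Lambda=(\hbar/\pi\gamma_0)\ln(\beta\hbar\gamma_0)+O(\gamma_0^{-1})$. Up to
errors $O(\gamma_0^{-2})$, we have $r/\lambda=G(2\lambda)=\omb^{-2}$,
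$r\Ib=\kT/\omb^2$, $\sigma=\kT/\omb^2+\Lambda$ and $j=0$. To the same accuracy
only $n=l=0$ contributes to the double sum in Eq.~\eqref{eq.F1}. Thus, up to
$O(\gamma_0^{-2}\ln^2\gamma_0)$,
\begin{equation}
 -\beta F_\text{b}=-\kT\Big(\frac{3c_4}{4\omb^4}+\frac{5c_3^2}{6\omb^6}\Big)+b\Lambda,
 \qquad \frac{\delta\lambda}\lambda=-2b\Lambda,\qquad
 b=\frac{3c_4}{2\omb^2}+\frac{c_3^2}{\omb^4}.
\end{equation}
The quantum part of $\mathcal C$ is $-b\Lambda$, whereas the imaginary free
energy alone gives $+b\Lambda$. The sign can be understood from overdamped
diffusion in the smeared potential $U+\Lambda U''/2$, for which the flux is
proportional to $1/\!\int e^{\beta(U+\Lambda U''/2)}dx$. Expanding this integral
about the barrier top gives the same anharmonic term $-b\Lambda$.

%--------------------------------
\paragraph{Concluding remarks}
%--------------------------------
We have extended the leading anharmonic correction to GHT from classical to
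quantum dynamics, for any friction kernel and any number of dof. The result
needs only $\hat\gamma$ and the derivatives of the potential up to fourth order
at the saddle point and in the well. It connects the classical transmission
factor, the tunneling correction of an isolated barrier and the crossover theory
in a single formula. It also identifies the terms that centroid TST and the
imaginary free energy formula leave out.

Like its classical predecessor, Eq.~\eqref{eq.main} gives an exact coefficient
of a perturbation series, and we have not bounded the remainder. It applies in
the spatial diffusion regime, when passage near the saddle point dominates the
rate. It does not describe energy diffusion at weak friction or deep tunneling
below $T_\text{c}$.

\end{document}
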